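\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Ators}{A_{\mathrm{tors}}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Sharp Manin--Mumford bounds for very general theta divisors}
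\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the torsion points, of all orders at once, on an arbitrary translate of the theta divisor of a very general principally polarized abelian variety of dimension $g$.
We show that the maximum is exactly $2^{g-1}(2^g-1)$, the number of odd theta characteristics.
It is attained by the torsion translates of a symmetric theta divisor.
Every other translate contains only $O(g)$ torsion points, and this order of growth is optimal.
For points of odd order we find that the maximum is $g+O(\log^2 g)$.
The proofs combine a count on the Voronoi cell of a generic lattice with an average over the cusps of the moduli space.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $A$ be a complex principally polarized abelian variety of dimension $g\geq 2$.
By a \emph{theta divisor} we mean any effective divisor $\Theta\subset A$ which represents the polarization.
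These divisors are the translates of any one of them.
If $A$ is simple, then $\Theta\cap \Ators$ is finite by Raynaud's theorem~\cite{Ray}.
The quantitative Manin--Mumford problem for theta divisors asks how large this set can be.

\subsection{Statement of results}
We solve this problem when $A$ is \emph{very general}, meaning that its moduli point lies on no proper closed subvariety of $\cA_g$ defined over $\Qbar$.
The divisor $\Theta$ remains arbitrary.

There is one classical source of torsion points.
The zero locus of Riemann's theta function is symmetric, and it contains the $2^{g-1}(2^g-1)$ points of order two with odd characteristic.
Call a theta divisor \emph{special} if it is the translate of a symmetric theta divisor by a torsion point.
Our first result says that no translate does better than these.

\begin{thm}[Sharp Manin--Mumford bound]
\label{thm:intro-sharp}
Let $A$ be a very general principally polarized abelian variety of dimension $g\geq 2$.
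Every theta divisor $\Theta\subset A$ satisfies
\[
\#(\Theta\cap \Ators)\leq 2^{g-1}(2^g-1),
\]
and equality holds if $\Theta$ is special.
\end{thm}

Some hypothesis on $A$ is needed.
A theta divisor on a product of elliptic curves can contain infinitely many torsion points, and on a hyperelliptic Jacobian with $g\geq 3$ the bound already fails for points of order two.

Away from the special divisors, the count drops from exponential to linear.

\begin{thm}[Linear bound for non-special divisors]
\label{thm:intro-linear}
There is an absolute constant $C$ with the following property.
If $A$ is very general of dimension $g\geq 2$ and $\Theta\subset A$ is a theta divisor which is not special, then
\[
\#(\Theta\cap\Ators)\leq Cg .
\]
For $g\geq 1500$ one may take $C=1800$.
\end{thm}

In classical language, let $\tau$ be a very general period matrix, and consider the functions $\theta[\eta](z,\tau)$ with characteristic $\eta\in(\QQ/\ZZ)^{2g}$.
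If more than $Cg$ of them vanish at one point $z$, then $z\in \QQ^g+\tau\QQ^g$ and exactly $2^{g-1}(2^g-1)$ of them vanish there.

If we disregard differences of order two, we also obtain the correct leading constant.

\begin{thm}[Torsion modulo two-torsion]
\label{thm:intro-odd}
If $A$ is very general of dimension $g\geq 128$, then the torsion points on any theta divisor lie in at most
\[
g+2(\log_2 g+1)^2
\]
cosets of $A[2]$.
In particular, this number bounds the points of odd order on any theta divisor.
\end{thm}

\begin{rmk}
\label{rmk:lower}
Any $g$ points $\eta_1,\dots,\eta_g$ of $A$ lie on a common theta divisor, because the $g$ ample divisors $\eta_i-\Theta$ have a common point.
Take the $\eta_i$ distinct and of odd order.
The resulting divisor is not special, since by Theorem~\ref{thm:intro-sharp} the torsion points of a special divisor lie in one coset of $A[2]$.
Hence Theorem~\ref{thm:intro-linear} is optimal up to the value of $C$, and Theorem~\ref{thm:intro-odd} is asymptotically sharp.
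We do not know whether the exact maximum for non-special divisors is $g$.
\end{rmk}

The proofs have three ingredients.
\begin{enumerate}[(1)]
\item At a cusp of the moduli space, a torsion point of $\Theta$ gives a rational point on a translate of the boundary of a Voronoi cell. For a generic quadratic form, each facet carries at most one such point.
\item Different torsion points may give the same rational point. We control these collisions by choosing the cusp at random, and the resulting inequality is exactly Theorem~\ref{thm:intro-sharp}.
\item For Theorem~\ref{thm:intro-linear} we also examine the second-order terms of the theta series. The cancellations that they require form the edges of a few forests on fewer than $2g$ vertices.
\end{enumerate}

\subsection{Previous work}
Most earlier results on this problem fix the order of the torsion points.
Marcucci and Pirola~\cite{MP} showed that a theta divisor contains at most $4^g-2^g$ points of $A[2]$, and at most $4^g-(g+1)2^g$ if it is irreducible and not symmetric.
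Auffarth, Pirola and Salvati Manni~\cite{APS} treated $A[n]$ and conjectured the bound $n^{2g}-(n^2-1)^g$.
This was proved by Pareschi and Salvati Manni~\cite{PS} for $n=2$ and by Pareschi~\cite{Par} for all $n$.
These bounds hold for every $A$, and the last is attained by products of elliptic curves.
They grow with $n$, so they do not bound the total number of torsion points.

For the total number, the theorem of Gao, Ge and K\"uhne~\cite{GGK} gives a bound depending only on $g$ when $A$ is simple, without an explicit value.
The use of large Galois images goes back to Lang and was developed by Hindry~\cite{Hin}.
Galateau and Mart\'inez~\cite{GM} used it to bound the torsion on any subvariety, with a constant expressed through Serre's theorem on homotheties.
Zarhin~\cite{Zar} studied the orders of torsion points on symmetric theta loci of hyperelliptic Jacobians.
For $g=2$ our problem concerns torsion packets on a curve, for which see Baker and Poonen~\cite{BP}.
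To our knowledge, neither the maximum in Theorem~\ref{thm:intro-sharp} for $g\geq3$ nor a subexponential bound for non-special divisors was known.

Debarre, Hulek and Spandaw~\cite{DHS} showed that a general polarization of type $(1,\dots,1,d)$ is base point free exactly when $d>g$.
Equivalently, on a very general $A$ no theta divisor contains a cyclic group of order greater than $g$.
For such groups their bound is stronger than ours.

We use the description of the tropical theta divisor by Voronoi cells, due to Mikhalkin and Zharkov~\cite{MZ}.
Its relation to non-archimedean theta functions is developed in~\cite{FRSS}.
Richman~\cite{Ric} bounded torsion on Abel--Jacobi images of metric graphs by showing that, for very general edge lengths and small degree, each cell contains at most one torsion point.
Lemma~\ref{lem:facet} applies this technique to the facets of a Voronoi cell.

\subsection{Notation}
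The following symbols recur.

\medskip
\begin{tabular}{ll}
$Q(m,n)$, $Q(n)$ & a positive definite bilinear form, and $Q(n,n)$\\
$vw$ & the product of $v,w\in V$ in $\Sym^2V$\\
$e_1,\dots,e_g$ & the standard basis of $\ZZ^g$\\
$\bar n$ & the first $r$ coordinates of a vector or class $n$\\
$\ee(a)$ & $\exp(2\pi i a)$\\
$K$ & the field $\CC((t^{\RR}))$ of Hahn series\\
$\nu$, $\fm$ & the valuation of $K$, and the ideal $\{\nu>0\}$\\
$\eta=(\eta',\eta'')$ & a torsion point, with coordinates $\eta',\eta''\in\QQ^g/\ZZ^g$
\end{tabular}

\section{Lattices and ties}
\label{sec:ties}

This section contains the lattice geometry that we need.
A \emph{class} is an element of $\QQ^r/\ZZ^r$, regarded as a subset of $\QQ^r$.

\subsection{Ties}
\begin{dfn}
Let $Q$ be a positive definite form on $\RR^r$ and let $y\in\RR^r$.
A \emph{tie at $y$} in a class $\gamma$ is a pair of distinct points $n^+,n^-\in\gamma$ which both minimize $Q(n-y)$ on $\gamma$.
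Its \emph{direction} is $v=n^+-n^-$ and its \emph{center} is $w=n^++n^-$.
\end{dfn}

Thus $\gamma$ has a tie exactly when it meets the boundary of the Voronoi cell of $\ZZ^r$ translated to $y$.
Every tie satisfies
\begin{equation}
\label{eq:tie}
Q(v,w)=2Q(v,y),
\end{equation}
and its center lies in the class $2\gamma$.

\subsection{Generic forms}
Put $n_0=0$. A \emph{generic form} on $\RR^r$ is a form
\[
P(n)=\sum_{0\leq j<k\leq r}p_{jk}(n_j-n_k)^2
\]
whose coefficients $p_{jk}>0$ are linearly independent over $\QQ$.
The squares $(n_j-n_k)^2$ are a basis of the rational quadratic forms.
Hence the linear map
\begin{equation}
\label{eq:inj}
\Sym^2\QQ^r\to\RR,\qquad vw\mapsto P(v,w),
\end{equation}
is injective.
In the rest of this section, ties are taken with respect to a generic form $P$.

The following lemma is classical; see~\cite{CS}.

\begin{lem}
\label{lem:voronoi}
For $u\in\{0,1\}^r$, the minimizers of $P$ on $u+2\ZZ^r$ are $\pm u$.
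The direction of every tie is, up to sign, a nonzero vector in $\{0,1\}^r$.
\end{lem}
\begin{proof}
If $v\equiv u \pmod 2$, then $(v_j-v_k)^2\geq(u_j-u_k)^2$ for all $j,k$.
Equality for all $j,k$ forces $v=\pm u$.

Now take a tie with direction $v$ and center $w$.
For $v^*\in v+2\ZZ^r$, both points $(w\pm v^*)/2$ lie in the class of the tie.
The values of $P(\,\cdot-y)$ at these two points add up to $2P(w/2-y)+P(v^*)/2$.
Therefore $v$ minimizes $P$ on $v+2\ZZ^r$.
\end{proof}

\begin{lem}
\label{lem:facet}
Among all ties at a fixed $y$, in all classes, a tie is determined by its direction.
In particular, at most $2^r-1$ classes have a tie at $y$.
\end{lem}
\begin{proof}
If two ties have direction $v$ and centers $w,w^*$, then $P(v,w-w^*)=0$ by \eqref{eq:tie}.
Since \eqref{eq:inj} is injective, $v(w-w^*)=0$ in $\Sym^2\QQ^r$, so $w=w^*$.
The count follows from Lemma~\ref{lem:voronoi}.
\end{proof}

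\subsection{Centers}
There may be exponentially many ties, but we now show that they have few centers.
The next statement is related to known bounds for the invariant hyperplanes of a quadratic vector field~\cite{LM}.
We need to allow infinite families of such hyperplanes, so we give a direct proof.

\begin{prop}
\label{prop:eigen}
Let $V$ be a $\QQ$-vector space of dimension $r$, and let $\Gamma:V\to\Sym^2V$ be linear.
For $w\in V$ put $E_w=\{v\in V:\Gamma(v)=vw\}$.
Then
\[
\sum_{w\in V}\dim E_w\leq\binom{r+1}{2}.
\]
\end{prop}
\begin{proof}
We use induction on $r$, and may assume that some $E_{w_0}$ contains a vector $e\neq0$.
Replacing $\Gamma(v)$ by $\Gamma(v)-vw_0$, we may assume that $\Gamma(e)=0$.
Then $\Gamma$ induces a map $\Gamma_1$ on $V_1=V/\QQ e$.
Write $E_{1,u}$ for the corresponding subspaces of $V_1$.

Fix $u\in V_1$ and a lift $w$ of $u$, and let $W_u=\sum_{a\in\QQ}E_{w+ae}$.
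This sum is direct.
Indeed, take a shortest relation $\sum v_i=0$ with $0\neq v_i\in E_{w+a_ie}$ and distinct $a_i$.
Applying $\Gamma$ gives $e\sum a_iv_i=0$, so $\sum a_iv_i=0$, and we can shorten the relation.

The projection maps $W_u$ into $E_{1,u}$.
Hence $\dim W_u\leq\dim E_{1,u}+1$, and the term $1$ is needed only if $e\in W_u$.
In that case write $e=\sum v_i$ with $v_i\in E_{w+a_ie}$.
Then
\[
0=\Gamma(e)=e\Big(w+\sum a_iv_i\Big),
\]
so $w=-\sum a_iv_i\in W_u$.
Therefore $u\in E_{1,u}$, that is, $\Gamma_1(u)=u^2$.

The nonzero solutions of $\Gamma_1(u)=u^2$ are linearly independent.
For if a solution equals $\sum b_iu_i$ with independent solutions $u_i$, then $(\sum b_iu_i)^2=\sum b_iu_i^2$, so it is either $0$ or one of the $u_i$.
Thus there are at most $r$ solutions, including $0$.
By induction, $\sum_u\dim W_u\leq\binom r2+r=\binom{r+1}2$.
\end{proof}

\begin{eg}
If $\Gamma(e_i)=e_i^2$, then $e_i\in E_{e_i}$ and $e_i-e_j\in E_{e_i+e_j}$.
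So the bound is attained.
\end{eg}

\begin{cor}
\label{cor:centers}
Fix a generic form $P$ and a point $y\in\RR^r$.
\begin{enumerate}[(a)]
\item The ties at $y$ have at most $\binom{r+1}2$ distinct centers.
\item Suppose that more than $2^{r-1}+\binom{r+1}{2}2^{r/2}$ classes have a tie at $y$.
Then $y\in\QQ^r$, and every tie at $y$ has center $2y$.
\end{enumerate}
\end{cor}
\begin{proof}
The vectors $v\in\QQ^r$ for which $2P(v,y)$ lies in the image of \eqref{eq:inj} form a subspace.
On this subspace define $\Gamma(v)$ to be the preimage of $2P(v,y)$, and extend $\Gamma$ linearly to $\QQ^r$.
By \eqref{eq:tie}, a tie with center $w$ has its direction in $E_w$.
Part (a) now follows from Proposition~\ref{prop:eigen}.

For (b), note that a subspace of dimension $k$ contains at most $2^k$ points of $\{0,1\}^r$, since it projects injectively to some $k$ coordinates.
Distinct spaces $E_w$ meet only in $0$, so at most one of them has dimension greater than $r/2$.
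If all of them were proper, Lemmas~\ref{lem:voronoi} and~\ref{lem:facet} would allow at most $2^{r-1}+\binom{r+1}{2}2^{r/2}$ ties.
So some $E_w$ equals $\QQ^r$, and every tie has center $w$.
The directions include more than $2^{r-1}$ points of $\{0,1\}^r$, so they span $\QQ^r$.
Now \eqref{eq:tie} gives $w=2y$.
\end{proof}

\section{Theta functions at a cusp}
\label{sec:cusp}

In this section we turn torsion points of $\Theta$ into ties.
From now on $A$ is very general of dimension $g\geq2$.

\subsection{Totally degenerate abelian varieties}
The field $K$ is complete and algebraically closed.
A \emph{monomial} is an element $ct^a$ with $c\in\CC^*$ and $a\in\RR$.
Every element of $K^*$ is uniquely the product of a monomial and $\exp(z)$ with $z\in\fm$, and $\nu(\exp(z)-1)=\nu(z)$.

Fix a complex symmetric $g\times g$ matrix $R$ such that the numbers $\exp(R_{jk})$, $j\leq k$, are algebraically independent over $\QQ$.
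Given a positive definite form $Q$ on $\RR^g$, define monomials
\[
q(m,n)=\exp(R(m,n))\,t^{Q(m,n)}\qquad(m,n\in\QQ^g).
\]
We use the following standard facts; see \cite[Chapter~6]{FvdP} and \cite[Chapters~III--V]{FC}.
\begin{itemize}
\item The quotient $A_q=\Hom(\ZZ^g,K^*)/\{q(2m,\cdot):m\in\ZZ^g\}$ is a principally polarized abelian variety over $K$.
The series $\theta(z)=\sum_{m\in\ZZ^g}q(m,m)z(m)$ defines a symmetric theta divisor on it.
\item The torsion points of $A_q$ are represented by the characters $z_\eta(m)=q(2\eta',m)\,\ee(\eta''\cdot m)$.
The coordinates $(\eta',\eta'')$ give a symplectic level $N$ structure for each $N$.
\item For $N\geq 3$, the moduli space $\cA_{g,N}$ with fixed Weil pairing is an irreducible variety over $\Qbar$, on which the Hodge bundle is ample.
A modular form of level $N$ over $\Qbar$ vanishes at $A_q$ exactly when its Fourier series
\begin{equation}
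\label{eq:fourier}
\sum_{H\geq0}a_H\exp(\tr HR)\,t^{\tr HQ}
\end{equation}
vanishes. Here $a_H\in\Qbar$, and $H$ runs over the positive semidefinite elements of a lattice of rational symmetric matrices.
\end{itemize}
A symplectic basis of $A[N]$, normalized to have the same Weil pairing as the basis of $A_q[N]$ above, assigns coordinates $(\eta',\eta'')$ to each $\eta\in A[N]$.
We fix a lift of each $\eta''$ to $\QQ^g$.

\begin{prop}
\label{prop:transfer}
Let $\Theta\subset A$ be a theta divisor and let $N\geq3$.
Choose any symplectic basis of $A[N]$ and any positive definite form $Q$ on $\RR^g$.
Then there is a homomorphism $x:\QQ^g\to K^*$ with the following properties.
\begin{enumerate}[(a)]
\item For every $\eta\in\Theta\cap A[N]$,
\begin{equation}
\label{eq:theta}
\sum_{n\in\eta'}T_\eta(n)=0,\qquad\text{where}\quad T_\eta(n)=q(n,n)\,x(n)\,\ee(\eta''\cdot n).
\end{equation}
\item If $x|_{\ZZ^g}$ represents a torsion point of $A_q$, then $\Theta$ is special.
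\item Define $y\in\RR^g$ by $\nu(x(n))=-2Q(n,y)$. Then $\nu(T_\eta(n))=Q(n-y)-Q(y)$, and for every $\eta\in\Theta\cap A[N]$ the class $\eta'$ has a tie at $y$.
\end{enumerate}
\end{prop}
\begin{proof}
Each power of $t$ receives finitely many terms of \eqref{eq:fourier}, and the numbers $\exp(\tr HR)$ are linearly independent over $\Qbar$.
So no nonzero modular form over $\Qbar$ vanishes at $A_q$.
Hence $A_q$ lies over the generic point of $\cA_{g,N}$, and so does $A$ with the chosen basis.

Let $k\subset\CC$ be a countable algebraically closed field over which $A$ and $\Theta$ are defined.
Since $K$ is algebraically closed and uncountable, there is a $\Qbar$-embedding $k\to K$ which carries the moduli point of $A$ to that of $A_q$.
It identifies $A_K$ with $A_q$, compatibly with the polarizations and level structures.
The divisor $\Theta_K$ is then given by $\theta(xz)=0$ for some $x\in\Hom(\ZZ^g,K^*)$, and (b) follows.
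Extend $x$ to $\QQ^g$, using that $K^*$ is divisible.
The sum in \eqref{eq:theta} is a nonzero multiple of $\theta(xz_\eta)$, which gives (a).
In a convergent series with sum zero, the least valuation of a term occurs at least twice, which gives (c).
\end{proof}

\subsection{Random symplectic bases}
The proposition holds for every symplectic basis, and we will choose one uniformly at random.

\begin{lem}
\label{lem:random}
Let $0\neq\eta\in A[N]$ and $1\leq r\leq g$.
The probability that the first $r$ coordinates of $\eta'$ vanish is less than $2^{-r}$.
The probability that $\eta'=0$ is at most $1/(2^g+1)$.
\end{lem}
\begin{proof}
Replacing $\eta$ by a multiple can only increase these probabilities, so assume that $\eta$ has prime order $p$.
The group $\Sp_{2g}(\ZZ/N)$ surjects onto $\Sp_{2g}(\FF_p)$, which is transitive on nonzero vectors.
The first probability is therefore $(p^{2g-r}-1)/(p^{2g}-1)$.
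This is less than $p^{-r}$, and for $r=g$ it equals $1/(p^g+1)$.
\end{proof}

We also use the following form of the Cauchy--Schwarz inequality.
If a map $f$ on a set of size $s$ takes $M$ values, then
\begin{equation}
\label{eq:cs}
\#\{(\eta,\xi):f(\eta)=f(\xi)\}\geq s^2/M .
\end{equation}

\section{The sharp bound}

\begin{thm}[Theorem~\ref{thm:intro-sharp}]
\label{thm:sharp}
Every theta divisor $\Theta\subset A$ contains at most $2^{g-1}(2^g-1)$ torsion points, with equality if $\Theta$ is special.
\end{thm}
\begin{proof}
Let $S\subset\Theta$ be a set of $s\geq1$ torsion points, and choose $N\geq3$ with $S\subset A[N]$.
Let $X$ be the number of ordered pairs $(\eta,\xi)\in S^2$ with $\eta'=\xi'$.
It depends on the symplectic basis.

For any basis, apply Proposition~\ref{prop:transfer} with a generic form on $\RR^g$.
By Lemma~\ref{lem:facet}, the map $\eta\mapsto\eta'$ takes at most $2^g-1$ values on $S$.
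So $X\geq s^2/(2^g-1)$ by \eqref{eq:cs}.
On the other hand, Lemma~\ref{lem:random} bounds the average of $X$ over all bases.
Comparing the two gives
\[
\frac{s^2}{2^g-1}\leq s+\frac{s(s-1)}{2^g+1}.
\]
This simplifies to $2s\leq2^g(2^g-1)$.

A special divisor is a torsion translate of the zero locus of Riemann's theta function, which contains the $2^{g-1}(2^g-1)$ odd points of order two.
So it attains the bound.
\end{proof}

\section{Torsion modulo two-torsion}
\label{sec:odd}

A few coordinates suffice to tell the points of a small set apart.
We now choose $Q$ so that each of the remaining coordinates accounts for at most one tie.

\subsection{Forms with two scales}
Fix $1\leq r\leq g$ and a generic form $P$ on $\RR^r$.
The indices $l$ with $r<l\leq g$ will be called \emph{levels}.
A \emph{two-scale form} is a form
\[
Q(n)=P(\bar n)+\sum_{l=r+1}^g c_l\,\ell_l(n)^2,\qquad \ell_l(n)=n_l+\alpha_l(\bar n),
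\]
where $c_l>0$, the $\alpha_l$ are real linear forms on $\RR^r$, and
\begin{equation}
\label{eq:indep}
\text{the numbers $c_l$ and $c_l\alpha_l(e_k)$, for $k\leq r<l$, are linearly independent over $\QQ$.}
\end{equation}
Its \emph{size} is $\epsilon=\sum c_l$.
Scaling the $c_l$ shows that the size can be arbitrarily small.
Note that $\alpha_l(u)$ is irrational for every nonzero $u\in\QQ^r$.

\begin{lem}
\label{lem:two-scale}
Given $P$, $N$ and $\delta>0$, every two-scale form $Q$ of sufficiently small size has the following property.
For each $y\in\RR^g$ there are a set $Z$ of at most $g-r$ classes in $\QQ^r/\ZZ^r$ and a point $y_0\in\RR^r$ with $|y_0-\bar y|<\delta$, such that the following hold for every class $\gamma\in(\frac1N\ZZ/\ZZ)^g$ with $\bar\gamma\notin Z$.
\begin{enumerate}[(a)]
\item On each fiber of $\gamma\to\bar\gamma$, the function $Q(n-y)$ has a unique minimizer.
It satisfies $|\ell_l(n-y)|<1/2$ for all levels $l$, and $0\leq Q(n-y)-P(\bar n-\bar y)\leq\epsilon$.
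\item If $\gamma$ has a tie at $y$ for $Q$, then $\bar\gamma$ has a tie at $y_0$ for $P$.
\end{enumerate}
\end{lem}
\begin{proof}
For each level $l$, at most one $u\in\QQ^r$ satisfies $\alpha_l(u)-\ell_l(y)\in\QQ$.
Let $Z$ be the set of classes of these points.
If $\bar\gamma\notin Z$, then $\ell_l(n-y)$ is irrational for all $n\in\gamma$.
On a fiber, the numbers $\ell_l(n-y)$ run independently through cosets of $\ZZ$.
This proves (a).

For a class $\beta\in(\frac1N\ZZ/\ZZ)^r$, let $G_\beta(z)$ be the difference between the two smallest values of $P(u-z)$ for $u\in\beta$, counted with multiplicity.
These finitely many functions are continuous and $\ZZ^r$-periodic.
By compactness, if $\epsilon$ is small enough then every $z$ is within $\delta$ of a point $z_0$ such that
\[
G_\beta(z)\leq\epsilon\quad\Longrightarrow\quad G_\beta(z_0)=0\qquad\text{for all }\beta.
\]
Let $y_0$ be such a point for $z=\bar y$.
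By (a), the two points of a tie in $\gamma$ lie in different fibers, and so $G_{\bar\gamma}(\bar y)\leq\epsilon$.
This proves (b).
\end{proof}

\subsection{Counting cosets}

\begin{prop}
\label{prop:cosets}
Suppose a theta divisor on $A$ contains $s$ torsion points which are pairwise distinct modulo $A[2]$.
If $1\leq r\leq g$ and $\binom s2\leq2^r$, then $s\leq g+\binom r2$.
\end{prop}
\begin{proof}
Choose $N\geq3$ so that the points lie in $A[N]$.
Apply Lemma~\ref{lem:random} to the $\binom s2$ nonzero points $2(\eta-\xi)$.
It shows that for some symplectic basis the $s$ classes $2\bar\eta'$ are distinct.

Now apply Proposition~\ref{prop:transfer} with a two-scale form as in Lemma~\ref{lem:two-scale}.
At most $g-r$ of the points have $\bar\eta'\in Z$.
For each of the others, $\bar\eta'$ has a tie at $y_0$.
The center of this tie lies in $2\bar\eta'$, so the centers are distinct.
Corollary~\ref{cor:centers}(a) gives $s\leq g-r+\binom{r+1}2=g+\binom r2$.
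\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro-odd}]
Take $r=\lceil2\log_2g\rceil+1$, so that $\binom{2g}2\leq2^r$.
For $g\geq128$ we have $r\leq g$ and
\[
\binom r2<(\log_2g+1)(2\log_2g+1)<g.
\]
Proposition~\ref{prop:cosets} with $s=2g$ shows that fewer than $2g$ cosets occur.
Applying it again, with $s$ the number of cosets, gives $s\leq g+\binom r2$.
\end{proof}

\section{Non-special theta divisors}
\label{sec:linear}

The argument of Section~\ref{sec:odd} cannot bound the number of points which differ by two-torsion, since their ties may share a center.
To handle these we go one term further in the series \eqref{eq:theta}.

\begin{thm}[Theorem~\ref{thm:intro-linear}]
\label{thm:linear}
Let $g\geq1500$.
If a theta divisor $\Theta\subset A$ contains at least $1800g$ torsion points, then it is special.
\end{thm}

The finitely many smaller values of $g$ are covered by Theorem~\ref{thm:sharp}, after enlarging the constant.

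Throughout this section, $r$ is the integer with $100g\leq2^r<200g$.
Thus $18\leq r<g$.
We fix a set $S\subset\Theta$ of $s=9\cdot2^r$ torsion points, an integer $N\geq3$ with $S\subset A[N]$, and a generic form $P$ on $\RR^r$.

\subsection{Leading terms}

\begin{lem}
\label{lem:leading}
There are a symplectic basis of $A[N]$, a two-scale form $Q$ of size $\epsilon$, and a number $\kappa>\epsilon$ with the following property.
For $x$ and $y$ as in Proposition~\ref{prop:transfer}, there are a point $y_0\in\QQ^r$ and a subset $S_1\subset S$ with $\#S_1\geq0.88\cdot2^r$ such that:
\begin{enumerate}[(a)]
\item If $\eta,\xi\in S$ and $2\eta'=2\xi'$, then $2\eta=2\xi$.
\item For $\eta\in S_1$, the function $\nu(T_\eta(n))$ has exactly two minimizers $n^\pm=n^\pm_\eta$ on $\eta'$.
With $v_\eta=n^+-n^-$, they satisfy
\[
\bar n^\pm=y_0\pm\tfrac12\bar v_\eta,\qquad|\ell_l(n^\pm-y)|<\tfrac12\quad\text{for all levels }l.
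\]
The vectors $\bar v_\eta$, $\eta\in S_1$, are distinct nonzero elements of $\{0,1\}^r$.
\item If $\eta\in S_1$, $m\in\eta'$ and $\bar m\notin\{\bar n^+,\bar n^-\}$, then $\nu\big(T_\eta(m)/T_\eta(n^+)\big)\geq2\kappa$.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma~\ref{lem:random}, a random basis violates (a) with probability at most $s^22^{-g}<0.01$.
The expected number of ordered pairs in $S$ with $\bar\eta'=\bar\xi'$ is at most $s+s^22^{-r}=10s$.
So some basis satisfies (a) and has at most $10s/0.99$ such pairs.
By \eqref{eq:cs}, the map $\eta\mapsto\bar\eta'$ then takes at least $0.099s=0.891\cdot2^r$ values on $S$.

By Lemma~\ref{lem:voronoi} there are $\kappa,\delta>0$ such that
\begin{equation}
\label{eq:gap}
P(u/2+z)\geq P(\pm v/2+z)+3\kappa
\end{equation}
whenever $v\in\{0,1\}^r$, $u\in v+2\ZZ^r$, $u\neq\pm v$ and $|z|<\delta$.
Choose $Q$ as in Lemma~\ref{lem:two-scale} for this $\delta$, with $\epsilon<\kappa$.
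We obtain $x$, $y$, $Z$ and $y_0$.
Form $S_1$ by choosing one point of $S$ for each value of $\bar\eta'$ outside $Z$.
Since $\#Z\leq g\leq0.01\cdot2^r$, we have $\#S_1\geq0.88\cdot2^r$.

Each class $\bar\eta'$ with $\eta\in S_1$ has a tie at $y_0$.
For $r\geq18$ we have $\binom{r+1}22^{-r/2}<0.38$, so Corollary~\ref{cor:centers}(b) applies.
Hence $y_0\in\QQ^r$, and the tie in $\bar\eta'$ is $y_0\pm v/2$ for a nonzero $v\in\{0,1\}^r$.
Different classes give different $v$.

By \eqref{eq:gap} and Lemma~\ref{lem:two-scale}(a), the values of $Q(\,\cdot-y)$ on every other fiber exceed its minimum on either of the two fibers over $y_0\pm v/2$ by at least $3\kappa-\epsilon$.
Each of these two fibers has a unique minimizer, and $\eta'$ has a tie at $y$.
This proves (b) and (c).
\end{proof}

We keep these choices until the end of the paper.
Write
\[
x(m)=(\text{monomial})\cdot\exp(\lambda(m)),
\]
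where $\lambda:\QQ^g\to\fm$ is $\QQ$-linear.
The sets $\{m:\nu(\lambda(m))\geq\mu\}$ form a chain of subspaces of $\QQ^g$.
Therefore
\begin{equation}
\label{eq:values}
\nu\circ\lambda\text{ takes at most $g$ finite values.}
\end{equation}
For $\eta\in S_1$, the two leading terms of \eqref{eq:theta} cancel to first order, so
\begin{equation}
\label{eq:leading}
T_\eta(n^-)=-T_\eta(n^+)\exp(-\lambda(v_\eta)).
\end{equation}

\subsection{Second-order terms}
Fix $\eta\in S_1$.
Let $L=\{d\in\ZZ^g:\bar d=0\}$, and define characters of $L$ by
\[
\chi^\pm(d)=q(2n^\pm,d)\,x(d)\,\ee(\eta''\cdot d).
\]
Then $T_\eta(n^\pm+d)=T_\eta(n^\pm)\,q(d,d)\,\chi^\pm(d)$.
Put $\chi_l^\pm=\chi^\pm(e_l)$ and $a_l^\pm=\nu(\chi^\pm_l)$.
We have
\begin{equation}
\label{eq:a}
a_l^\pm=2c_l\,\ell_l(n^\pm-y)=2c_l(n_l^\pm+z_l)\pm c_l\alpha_l(\bar v_\eta),
\qquad z_l=\alpha_l(y_0)-\ell_l(y).
\end{equation}
The number $z_l$ does not depend on $\eta$.
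By \eqref{eq:indep}, $a_l^+\neq a_l^-$.
By Lemma~\ref{lem:leading}(b), the number $M_l=\max(|a_l^+|,|a_l^-|)$ is less than $c_l$.

Say that $\eta$ is \emph{symmetric at level $l$} if $\chi_l^+\chi_l^-\in1+\fm$.
In that case $\chi_l^+\chi_l^-=\exp(2\lambda(e_l))$, and $a_l^++a_l^-=0$ gives
\begin{equation}
\label{eq:sym}
n_l^++n_l^-=-2z_l .
\end{equation}
Put $\sigma_l=\nu(\lambda(e_l))\in(0,\infty]$ if $\eta$ is symmetric at level $l$, and $\sigma_l=0$ otherwise.

\begin{dfn}
For $\eta\in S_1$, let
\[
h_0(\eta)=\nu(\lambda(v_\eta)),\qquad h_l(\eta)=c_l-M_l+\sigma_l\quad(r<l\leq g).
\]
Say that $\eta$ is \emph{resonant} if the minimum of $h_0(\eta),h_{r+1}(\eta),\dots,h_g(\eta)$ is finite and is attained at least twice.
\end{dfn}

Let $F_\eta$ be the sum of $T_\eta(m)/T_\eta(n^+)$ over the points $m$ in Lemma~\ref{lem:leading}(c).
Thus $\nu(F_\eta)\geq2\kappa$.

\begin{lem}
\label{lem:second}
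Let $\eta\in S_1$.
If $h_l(\eta)<\nu(F_\eta)$ for some level $l$, then $\eta$ is resonant.
\end{lem}
\begin{proof}
Put $\vartheta^\pm=\sum_{d\in L}q(d,d)\chi^\pm(d)$.
These lie in $1+\fm$, since $\nu(q(d,d))=\sum c_kd_k^2$ and $M_k<c_k$.
Dividing \eqref{eq:theta} by $T_\eta(n^+)$ and using \eqref{eq:leading}, we get
\begin{equation}
\label{eq:second}
\big(1-\exp(-\lambda(v_\eta))\big)\vartheta^-+(\vartheta^+-\vartheta^-)+F_\eta=0 .
\end{equation}
The first term has valuation $h_0(\eta)$.
For the second, write
\[
\vartheta^+-\vartheta^-=\sum_{d\in L}q(d,d)\big(\chi^+(d)-\chi^-(-d)\big).
\]
The two terms $d=\pm e_l$ add up to
\[
q(e_l,e_l)\,(\chi_l^+-\chi_l^-)\big(1-(\chi_l^+\chi_l^-)^{-1}\big).
\]
Since $a_l^+\neq a_l^-$, the middle factor has valuation $\min(a_l^+,a_l^-)$.
The last factor has valuation $0$, $\sigma_l$ or $-(a_l^++a_l^-)$, according as $a_l^++a_l^-$ is negative, zero or positive.
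In each case the product has valuation $c_l-M_l+\sigma_l=h_l(\eta)$.

For any other $d\neq0$, expand
\[
\chi^+(d)-\chi^-(-d)=\sum_{l:\,d_l\neq0}\ \prod_{k<l}(\chi_k^+)^{d_k}\cdot\big((\chi_l^+)^{d_l}-(\chi_l^-)^{-d_l}\big)\cdot\prod_{k>l}(\chi_k^-)^{-d_k}.
\]
The middle factor has valuation at least $\sigma_l-|d_l|M_l$.
After multiplication by $q(d,d)$, the summand with index $l$ therefore has valuation at least
\[
\sigma_l+\sum_k\big(c_kd_k^2-M_k|d_k|\big).
\]
As $M_k<c_k$ and $d\neq\pm e_l$, this exceeds $h_l(\eta)$, unless both are infinite.

Thus the left side of \eqref{eq:second} is a sum of terms with valuations $h_0(\eta),h_{r+1}(\eta),\dots,h_g(\eta)$, and of further terms whose valuations exceed the minimum of these.
The minimum is finite by hypothesis.
Since the sum is zero, it is attained twice.
\end{proof}

\subsection{Resonant points}

\begin{lem}
\label{lem:forest}
At most $18g$ points of $S_1$ are resonant.
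\end{lem}
\begin{proof}
Suppose $h_l(\eta)$ is finite.
By \eqref{eq:a} we can write
\begin{equation}
\label{eq:type}
h_l(\eta)=\pi+\rho_l(\eta),\qquad\rho_l(\eta)\in\pm c_l\alpha_l(\bar v_\eta)+c_l\QQ,
\end{equation}
where $\pi$ is one of the three numbers
\[
2c_lz_l,\qquad-2c_lz_l,\qquad\nu(\lambda(e_l)).
\]
The third is used when $\eta$ is symmetric at level $l$, in which case $z_l\in\QQ$ by \eqref{eq:sym}.
These three numbers do not depend on $\eta$.
Call the one used in \eqref{eq:type} the \emph{type} of $h_l(\eta)$.

For each resonant $\eta$, mark two indices at which the minimum is attained.
At least one of them is a level.
Choose one of the three types $\pi_l$ for each level $l$, independently and uniformly.
Keep $\eta$ if $h_l(\eta)$ has the chosen type at each of its marked levels.
Each resonant point is kept with probability at least $1/9$.
It therefore suffices to show that fewer than $2g$ points are kept, whatever the choice.

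Form a multigraph whose vertices are the levels and, separately, the finite values of $\nu\circ\lambda$.
By \eqref{eq:values} it has fewer than $2g$ vertices.
Each kept point $\eta$ is an edge joining its two marked indices, where the index $0$ stands for the vertex $h_0(\eta)$.
There are no loops.
At a vertex $b$ which is a value of $\nu\circ\lambda$, set $\pi_b=b$ and $\rho_b=0$.
An edge $\eta$ with endpoints $b,b'$ then gives the equation
\[
\pi_b+\rho_b(\eta)=\pi_{b'}+\rho_{b'}(\eta).
\]

Suppose the multigraph has a cycle, possibly of length two.
When we add these equations around the cycle, the numbers $\pi_b$ cancel.
What remains is
\[
\sum_l\big(\rho_l(\eta_l)-\rho_l(\xi_l)\big)=0,
\]
where $l$ runs over the levels on the cycle, and $\eta_l\neq\xi_l$ are the edges entering and leaving $l$.
There is at least one such level.
By \eqref{eq:indep} and \eqref{eq:type}, we get $\bar v_{\eta_l}=\pm\bar v_{\xi_l}$.
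This is impossible for distinct nonzero vectors in $\{0,1\}^r$.
So the multigraph is a forest, and it has fewer than $2g$ edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Let $S_2\subset S_1$ be the set of points which are not resonant.
By Lemma~\ref{lem:forest},
\[
\#S_2\geq0.88\cdot2^r-18g\geq0.7\cdot2^r>2^{r-1}.
\]
So for each $k\leq r$, two of the vectors $\bar v_\eta$ with $\eta\in S_2$ differ by $e_k$.
It follows that
\begin{equation}
\label{eq:generate}
\text{the vectors $v_\eta$ ($\eta\in S_2$) and $e_l$ ($r<l\leq g$) generate $\ZZ^g$.}
\end{equation}

Let $\eta\in S_2$.
By Lemma~\ref{lem:second}, $h_l(\eta)\geq2\kappa$ for every level $l$.
Since $c_l-M_l\leq\epsilon<\kappa$, the point $\eta$ is symmetric at every level.
By \eqref{eq:sym} and Lemma~\ref{lem:leading}(b), the center $w=n^++n^-$ is the same for all $\eta\in S_2$.
Hence so is the class $2\eta'$, and by Lemma~\ref{lem:leading}(a) so is the point $2\eta$.
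The character
\[
\psi(d)=q(2w,d)\,x(2d)\,\ee(2\eta''\cdot d)\qquad(d\in\ZZ^g)
\]
is therefore independent of $\eta\in S_2$.

We have $\psi(e_l)=\chi_l^+\chi_l^-\in1+\fm$, and $\psi(v_\eta)=(T_\eta(n^+)/T_\eta(n^-))^2\in1+\fm$ by \eqref{eq:leading}.
By \eqref{eq:generate}, all values of $\psi$ lie in $1+\fm$.
Thus $\psi(d)=\exp(2\lambda(d))$ for all $d\in\ZZ^g$.

We claim that $\lambda=0$.
Suppose not, and let $\mu$ be the least value of $\nu\circ\lambda$.
Fix $\eta\in S_2$.
The reflection $m\mapsto m^*=w-m$ acts on the class $\eta'$ without fixed points, since $\bar m-\bar m^*\equiv\bar v_\eta\not\equiv0\pmod2$.
For $m=n^++d$ we have $m-m^*=v_\eta+2d$, and
\[
\frac{T_\eta(m)}{T_\eta(m^*)}=\frac{T_\eta(n^+)}{T_\eta(n^-)}\,\psi(d)=-\exp(\lambda(m-m^*)).
\]
Consequently
\begin{equation}
\label{eq:pair}
\nu\big(T_\eta(m)+T_\eta(m^*)\big)=\nu(T_\eta(m))+\nu(\lambda(m-m^*))\geq\nu(T_\eta(m))+\mu .
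\end{equation}

Group the terms of \eqref{eq:theta} into these pairs.
By \eqref{eq:pair}, every pair other than $\{n^+,n^-\}$ has valuation greater than $\nu(T_\eta(n^+))+\mu$.
The total is zero, so the same holds for $\{n^+,n^-\}$.
That is, $\nu(\lambda(v_\eta))>\mu$.
This holds for every $\eta\in S_2$, so by \eqref{eq:generate} there is a level $l$ with $\nu(\lambda(e_l))=\mu$.
For this level,
\[
h_l(\eta)\leq\epsilon+\mu .
\]
On the other hand, the terms of $F_\eta$ are permuted by the reflection.
So \eqref{eq:pair} and Lemma~\ref{lem:leading}(c) give $\nu(F_\eta)\geq2\kappa+\mu>h_l(\eta)$.
By Lemma~\ref{lem:second}, $\eta$ is resonant.
This contradicts $\eta\in S_2$ and proves the claim.

Hence $\psi=1$, which says that
\[
x(d)^2=q(-2w,d)\,\ee(-2\eta''\cdot d)\qquad\text{for all }d\in\ZZ^g .
\]
The right side represents a torsion point of $A_q$, so $x|_{\ZZ^g}$ does too.
By Proposition~\ref{prop:transfer}(b), $\Theta$ is special.
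\end{proof}

\end{document}
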